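\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cmll}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mumall}{\ensuremath{\mu\mathit{MALL}}}
\newcommand{\fimall}{\ensuremath{\mathit{FIMALL}^{\infty}_{\mu,\nu}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Move}{\mathsf{Move}}
\newcommand{\Only}{\mathsf{Only}}
\newcommand{\Dbl}{\mathsf{Dbl}}
\newcommand{\Hlf}{\mathsf{Hlf}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Down}{\mathsf{Down}}

\title{Circular Proofs in Propositional Linear Logic\\ Have Presburger Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every sequent with a circular proof in propositional linear logic with least and greatest fixed points has a cut-free infinitary proof that stays inside a Presburger-definable set of provable sequents. No restriction is placed on cut formulas. For coinductive session types with atomic payloads this yields an exact characterization: such a type has a guarded inhabitant if and only if it has a Presburger invariant. It also follows that the logic cannot prove squaring total, however squaring is defined. Finally, we exhibit a sequent over two atoms that has neither a circular nor an inductive proof, but is provable with first order quantifiers and also with second order quantifiers. Hence neither extension is conservative, and the second order encoding of fixed points is incomplete.
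\end{abstract}

\section{Introduction}

A \emph{session type} can be read as a proposition of linear logic, and a process that follows its protocol as a proof \cite{CP10}. Under this reading recursive types are least and greatest fixed points, and recursive processes are \emph{circular derivations}. A recursive process may compute forever without serving its client. Circular derivations are therefore subjected to a \emph{guard} or \emph{validity} condition, which makes cut elimination productive \cite{FS13,BDS16}. The resulting propositional logic is known as \mumall.

Derakhshan and Pfenning \cite{DP20} prove that guarded processes make \emph{strong progress}, working in a first order extension \fimall{} of the intuitionistic calculus. They ask for guard conditions that accept more programs and remain compositional. Two questions lie behind this project. What can propositional circular proofs establish in the first place? And does one establish more by relaxing the guard condition, or by moving to a logic with quantifiers?

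The difficulty is that eliminating cuts destroys circularity, so a circular proof may depend on lemmas of any complexity. Computationally, these lemmas are very strong: circular proofs represent all provably recursive functions of $\Pi^1_2\text{-}\mathsf{CA}_0$ \cite{CD23}. The same difficulty affects the oldest comparison of \mumall{} with another system. Baelde and Miller \cite{BM07} encoded fixed points in second order linear logic. They could translate proofs back only under a restriction on the instantiation of second order quantifiers \cite[Section~2.3]{B12}. To our knowledge it has remained open whether the encoding of propositional \mumall{} is complete without that restriction.

In this paper we show that the invariants behind propositional circular proofs are always definable in \emph{Presburger arithmetic}. This describes provability exactly for a class of session types that can express all counter machines. It also settles both conservativity questions in the negative.

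{\bf Proofs as Grammars.} A circular proof contains finitely many sequents. Every sequent that arises during cut elimination is obtained by cutting copies of these together along a tree. Such trees are the parse trees of a context-free grammar, and a sequent records only how often each formula occurs. By Parikh's theorem, the conclusions of \emph{all} such trees form a semilinear set. Most of these trees never arise from the given proof, but each is a valid proof in its own right. Cut elimination thus applies to all of them, and this makes the semilinear set an invariant.

{\bf Contributions.} First, we prove the semilinearity theorem for arbitrary sequents of \mumall. We also obtain semilinear invariants from any guard condition that ensures progress, passes to subprocesses and is preserved by composition (Section~\ref{sec:inv}). Second, for coinductive session types with atomic payloads, we show that circular proofs, inductive proofs and all such guard conditions have exactly the power of Presburger invariants (Section~\ref{sec:safety}). Third, we show that every provably total relation contains a Presburger-definable function (Section~\ref{sec:total}). Fourth, we give one explicit sequent showing that neither \fimall{} nor second order linear logic is conservative over propositional \mumall{} (Section~\ref{sec:cons}).

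{\bf Other Related Work.} The closest results are those of Das, De and Saurin \cite{DDS22}. They encode counter machines and separate circular from infinitary proofs by a recursion-theoretic argument; see \cite{DDS23,DP26} for the complexity of infinitary systems. Kuznetsov \cite{K23} proves commutative action logic undecidable by using the fact that a machine caught in a cycle can be verified by induction. These works do not determine which nonterminating machines can be verified in \mumall. Corollary~\ref{cor:machines} does. Our zero tests follow Lincoln et al.\ \cite{LMSS92}. Berardi and Tatsuta \cite{BT19} obtain an explicit unprovability result for first order induction over a fixed set of definitions by constructing a Henkin model. Our argument is syntactic and allows arbitrary auxiliary fixed points.

We rely on the multicut reductions of Fortier and Santocanale \cite{FS13} and Baelde et al.\ \cite{BDS16,BDKS22}. Reading cuts over a finite set of sequents as a context-free grammar is familiar from the Lambek calculus \cite{P93}, and Hetzl \cite{H12} describes first order proofs with cuts by tree grammars. We are not aware of an earlier use of this idea to bound what circular proofs can prove.

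\section{Propositional linear logic with fixed points}\label{sec:logic}

Formulas of \mumall{} are built from atoms $p$ by the grammar
\[
A ::= p \mid p^\perp \mid 1 \mid \bot \mid 0 \mid \top \mid A\otimes A \mid A\parr A \mid A\oplus A \mid A\with A \mid X \mid \mu X.A \mid \nu X.A .
\]
Negation is defined by De Morgan duality, with $\mu$ dual to $\nu$, and $A\multimap B$ is $A^\perp\parr B$. A sequent is a finite multiset of closed formulas. We write $\Gamma\vdash C$ for $\vdash\Gamma^\perp,C$. The rules are as follows, with $\sigma\in\{\mu,\nu\}$.
\begin{gather*}
\frac{}{\vdash A,A^\perp}\qquad
\frac{\vdash\Gamma,A\quad\vdash\Delta,A^\perp}{\vdash\Gamma,\Delta}\qquad
\frac{}{\vdash 1}\qquad
\frac{\vdash\Gamma}{\vdash\Gamma,\bot}\qquad
\frac{}{\vdash\Gamma,\top}\qquad
\frac{\vdash\Gamma,A[\sigma X.A/X]}{\vdash\Gamma,\sigma X.A}\\[4pt]
\frac{\vdash\Gamma,A\quad\vdash\Delta,B}{\vdash\Gamma,\Delta,A\otimes B}\qquad
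\frac{\vdash\Gamma,A,B}{\vdash\Gamma,A\parr B}\qquad
\frac{\vdash\Gamma,A_i}{\vdash\Gamma,A_1\oplus A_2}\qquad
\frac{\vdash\Gamma,A\quad\vdash\Gamma,B}{\vdash\Gamma,A\with B}
\end{gather*}

A \emph{derivation} is a possibly infinite tree of these rules. It is \emph{circular} if it has finitely many distinct subderivations. A \emph{thread} follows a formula occurrence and its descendants up a branch. It is \emph{valid} if it is principal infinitely often and its least recurring formula in the subformula order is a $\nu$-formula. A \emph{proof} is a derivation in which every infinite branch has a valid thread.

A \emph{finitary proof} is a finite derivation that may also use Park's rule: from $I\vdash A[I/X]$ infer $I\vdash\nu X.A$. By duality this rule provides both induction and coinduction. Every sequent with a finitary proof has a circular proof \cite{D17}.

By an \emph{intuitionistic circular proof} we mean a valid circular proof in the propositional fragment of \fimall{} \cite{DP20}. In that calculus fixed points are given by equations with priorities. As usual, we assume that no predicate depends negatively on itself. Solving the equations in order of priority turns each name into a nested fixed point that unfolds to its right-hand side. The left $\mu$-traces and right $\nu$-traces of \cite{DP20} then become valid threads, so an intuitionistic circular proof is in particular a circular proof.

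When we construct proofs in \fimall{} we use only the simplest traces. A left $\mu$-trace will follow an antecedent through infinitely many unfoldings, all of least fixed points. A right $\nu$-trace will follow the succedent through infinitely many unfoldings, all of greatest fixed points. Neither will pass to the left of an implication.

A \emph{multicut} is a finite tree whose vertices are labelled by sequents, called its premises. Each edge pairs an occurrence of some $A$ at one end with an occurrence of $A^\perp$ at the other, and no occurrence is used twice. The \emph{conclusion} is the multiset of unpaired occurrences. As an inference, a multicut abbreviates a finite tree of cuts. We regard any derivation as ending in a multicut with one premise.

The \emph{reduction steps} of \cite{BDS16,BDKS22} replace a multicut, keeping its conclusion, in one of two ways:
\begin{itemize}
\item by another multicut, or
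\item by a rule other than cut, whose premises are concluded by multicuts.
\end{itemize}
In both cases the derivations above the new multicuts are subderivations of those above the old one. We need nothing else about the steps, except the following theorem.

\begin{fact}[Cut elimination \cite{BDS16,BDKS22,S23}]\label{fact:cut}
Every fair sequence of reduction steps starting from a proof converges to a cut-free proof of the same sequent.
\end{fact}

A subset of $\N^k$ is \emph{semilinear} if it is a finite union of sets $v_0+\N v_1+\dots+\N v_m$. These are exactly the sets definable in Presburger arithmetic \cite{GS66}. We identify sequents over a finite set $\Phi$ of formulas with vectors in $\N^\Phi$. A semilinear set of sequents is a semilinear subset of some such $\N^\Phi$.

\begin{fact}[Parikh \cite{P66}]\label{fact:parikh}
The vectors of letter counts of the words in a context-free language form a semilinear set.
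\end{fact}

\section{An example -- Doubling and halving}\label{sec:example}

Think of the atoms $a$ and $b$ as two kinds of tokens, which a process can receive and send but cannot create or destroy. A provider of $a\otimes A$ sends a token, and a provider of $a\multimap A$ receives one. The provider chooses at $\oplus$ and the client chooses at $\with$. For a word $u$ of atoms, $u\otimes A$ and $u\multimap A$ send and receive the letters of $u$ one at a time. For the empty word $\epsilon$ both are $A$. Put
\[
\Move_{u,v}(Z)=\nu X.\;Z\oplus\big(u\otimes(v\multimap X)\big).
\]
The provider exchanges $u$ for $v$ as often as it likes, and then continues as $Z$. Now define
\begin{align*}
\Only_a&=\Move_{a,\epsilon}(1),\qquad\qquad \Only_b=\Move_{b,\epsilon}(1),\\
\Dbl(Z)&=\Move_{a,b}\big(\Only_b\with\Move_{b,aa}(\Only_a\with Z)\big),\\
\Hlf(Z)&=\Move_{aa,b}\big(\Only_b\with\Move_{b,a}(\Only_a\with Z)\big),\\
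\Down&=\nu Y.\;a\oplus\Hlf(Y),\\
\Up&=\nu Y.\;\Down\with\Dbl(Y).
\end{align*}
By choosing $\Only_a$ or $\Only_b$, the client checks that the provider has finished an exchange. So $\Dbl$ forces a provider that holds $a^n$ to arrive at $a^{2n}$, and $\Hlf$ forces it to arrive at $a^{n/2}$. The type $\Down$ asks it to halve its tokens until one remains. In $\Up$ the client orders any number of doublings before it asks for $\Down$.

The sequent
\[
a\vdash\Up
\]
thus says that a number reached from $1$ by doubling can be halved back to $1$. The evident strategy is an infinite cut-free derivation, and it is a proof because it unfolds only greatest fixed points on the right. The strategy relies on the number of tokens being a power of two, which Presburger arithmetic cannot express. We will see that this rules out every circular proof, whatever lemmas it uses.

\section{Semilinear invariants of circular proofs}\label{sec:inv}

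\begin{definition}
A set $\mathcal I$ of sequents is an \emph{invariant} if each member is the conclusion of a rule other than cut, all of whose premises belong to $\mathcal I$.
\end{definition}

The sequents of any cut-free derivation form an invariant. The question is how simple an invariant can be. For a set $\mathcal S$ of sequents, let $\mathsf{cl}(\mathcal S)$ be its closure under the cut rule.

\begin{lemma}\label{lem:grammar}
If $\mathcal S$ is finite, then $\mathsf{cl}(\mathcal S)$ is semilinear.
\end{lemma}
\begin{proof}
The members of $\mathsf{cl}(\mathcal S)$ are exactly the conclusions of multicuts with premises in $\mathcal S$. Indeed, a cut joins two multicuts by an edge, and deleting an edge splits a multicut into two.

Let $\Phi$ be the set of formulas in the sequents of $\mathcal S$. Consider the grammar with terminals $\Phi$, start symbol $Y$, a nonterminal $Y_A$ for each $A\in\Phi$, and productions
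\[
\begin{array}{ll}
Y\to Y_{B_1}\cdots Y_{B_m} & \text{for each sequent } \vdash B_1,\dots,B_m \text{ in }\mathcal S,\\
Y_A\to Y_{B_1}\cdots Y_{B_m} & \text{for each sequent } \vdash A^\perp,B_1,\dots,B_m \text{ in }\mathcal S,\\
Y_A\to A & \text{for each } A\in\Phi .
\end{array}
\]
A parse tree describes a multicut with a chosen root vertex, and every rooted multicut is so described. The first kind of production supplies the root. The second attaches a child along an occurrence of $A$. The third leaves that occurrence unpaired. The letter counts of the generated word are the conclusion of the multicut, so Fact~\ref{fact:parikh} applies.
\end{proof}

\begin{lemma}\label{lem:stay}
Let $\mathcal C$ be closed under cut. If all sequents of a derivation lie in $\mathcal C$, then this remains true after a reduction step.
\end{lemma}
\begin{proof}
Every new sequent is the conclusion of a multicut whose premises were present before the step.
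\end{proof}

\begin{theorem}[Semilinearity]\label{thm:main}
Let $\mathcal S$ be the set of sequents occurring in finitely many circular proofs, and let $\mathcal C=\mathsf{cl}(\mathcal S)$. Then:
\begin{enumerate}
\item $\mathcal C$ is semilinear;
\item every member of $\mathcal C$ has a circular proof;
\item every member of $\mathcal C$ has a cut-free proof all of whose sequents lie in $\mathcal C$.
\end{enumerate}
In particular, every sequent with a circular or finitary proof belongs to a semilinear invariant.
\end{theorem}
\begin{proof}
The set $\mathcal S$ is finite, so (1) is Lemma~\ref{lem:grammar}.

Each member of $\mathcal C$ has a derivation $\pi$ consisting of finitely many cuts applied to subderivations of the given proofs. This derivation is circular. Every infinite branch of $\pi$ shares a tail with a branch of one of the given proofs, and so has a valid thread. This gives (2).

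All sequents of $\pi$ lie in $\mathcal C$. By Fact~\ref{fact:cut}, a fair reduction sequence from $\pi$ converges to a cut-free proof. Each sequent of the limit appears after finitely many steps, so it lies in $\mathcal C$ by Lemma~\ref{lem:stay}. This gives (3), which implies that $\mathcal C$ is an invariant.
\end{proof}

To obtain an invariant we used very little about threads. We can isolate what is needed.

\begin{definition}\label{def:guard}
A \emph{compositional guard condition} is a class $\mathcal G$ of circular derivations, not necessarily proofs, such that:
\begin{enumerate}
\item every subderivation of a member is a member;
\item a cut between two members is a member;
\item every member is turned by finitely many reduction steps into a derivation whose last rule is not a cut or multicut.
\end{enumerate}
\end{definition}

In terms of processes, subprocesses and compositions of guarded processes are guarded, and a guarded process can reach an action on an external channel. We do not require $\mathcal G$ to be decidable. The circular proofs form such a class by Fact~\ref{fact:cut}. Validity by bouncing threads \cite{BDKS22} is not covered, because there a subderivation may owe its validity to a cut below it.

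\begin{theorem}\label{thm:guard}
The conclusion of any derivation in a compositional guard condition belongs to a semilinear invariant.
\end{theorem}
\begin{proof}
Let $\mathcal S$ be the set of sequents of the derivation. The set $\mathcal C=\mathsf{cl}(\mathcal S)$ is semilinear by Lemma~\ref{lem:grammar}. By (1) and (2), each member of $\mathcal C$ has a derivation in $\mathcal G$ whose sequents lie in $\mathcal C$. Reduce this derivation as in (3). By Lemma~\ref{lem:stay}, the premises of the resulting last rule lie in $\mathcal C$.
\end{proof}

\section{Session types with Presburger invariants}\label{sec:safety}

We now prove a converse for coinductive session types in which only atoms are received. The \emph{safety types} are the closed formulas of the grammar
\[
A ::= p\mid 1\mid 0\mid\top\mid A\otimes A\mid A\oplus A\mid A\with A\mid p\multimap A\mid X\mid\nu X.A .
\]
The formula $\Up$ is an example. Fix atoms $p_1,\dots,p_k$. We identify a multiset of atoms with a vector $w\in\N^k$, and write $e_p$ for the vector of the single atom $p$.

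Let $\mathsf{sub}(A)$ be the finite set of types reachable from $A$ by unfolding a fixed point, by passing to a component of $\otimes$, $\oplus$ or $\with$, or by passing from $p\multimap B$ to $B$.

\begin{definition}\label{def:ann}
An \emph{annotation} of a safety type $A$ assigns a set $S_B\subseteq\N^k$ to each $B\in\mathsf{sub}(A)$, such that
\[
\begin{array}{lll}
S_p\subseteq\{e_p\}, & S_1\subseteq\{\vec 0\}, & S_0=\emptyset,\\
S_{C\otimes D}\subseteq S_C+S_D, & S_{C\oplus D}\subseteq S_C\cup S_D, & S_{C\with D}\subseteq S_C\cap S_D,\\
S_{p\multimap C}+e_p\subseteq S_C, & S_{\nu X.C}\subseteq S_{C[\nu X.C/X]}. &
\end{array}
\]
It is \emph{semilinear} if every $S_B$ is.
\end{definition}

To turn annotations into proofs we use \emph{regular expressions}. These are the formulas built from atoms, $0$ and $1$ by $\otimes$, $\oplus$ and $R^*=\mu X.\,1\oplus(R\otimes X)$. Each denotes a set $|R|\subseteq\N^k$, where $\otimes$ is the sum of sets, $\oplus$ is union, and $R^*$ is the submonoid generated by $|R|$. Every semilinear set has the form $|R|$.

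\begin{fact}[Redko and Pilling; see \cite{Br19}]\label{fact:ka}
If $|R|\subseteq|Q|$, then $R\le Q$ follows from the laws of commutative idempotent semirings, the axiom $1\oplus(x\otimes x^*)\le x^*$, and the rule that infers $x^*\otimes y\le y$ from $x\otimes y\le y$.
\end{fact}

\begin{lemma}\label{lem:ka}
If $|R|\subseteq|Q|$, then $R\vdash Q$ has a finitary proof. It also has an intuitionistic circular proof whose cut formulas are regular expressions.
\end{lemma}
\begin{proof}
Read $\le$ as $\vdash$ in Fact~\ref{fact:ka}. The semiring laws and the axiom have finite derivations. For the rule, suppose $x,y\vdash y$. Induction with the invariant $y\multimap y$ gives a finitary proof of $x^*,y\vdash y$.

For a circular proof, unfold $x^*$ on the left. The first case is an identity. The second is $x,x^*,y\vdash y$, which follows by cutting $x^*,y\vdash y$ with $x,y\vdash y$. We close the former premise by a back edge. The resulting cycle carries a left $\mu$-trace.
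\end{proof}

\begin{theorem}\label{thm:safety}
For a safety type $A$ and $w\in\N^k$, the following are equivalent.
\begin{enumerate}
\item $w\vdash A$ has a finitary proof.
\item $w\vdash A$ has an intuitionistic circular proof whose cut formulas are regular expressions.
\item $w\vdash A$ has a circular proof.
\item $w\vdash A$ has a derivation in some compositional guard condition.
\item $A$ has a semilinear annotation with $w\in S_A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each of (1) and (2) implies (3), and (3) implies (4).

Assume (4), and let $\mathcal I$ be the semilinear invariant from Theorem~\ref{thm:guard}. Put $S_B=\{v\mid(v\vdash B)\in\mathcal I\}$, which is semilinear. In the one-sided form of $v\vdash B$, every formula other than $B$ is a negated atom. Apart from cut, the only rule that can conclude it is therefore the rule for $B$, or the identity when $B=p$ and $v=e_p$. So the invariance of $\mathcal I$ gives the inclusions of Definition~\ref{def:ann}, and (5) holds.

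Assume (5), and choose regular expressions $R_B$ with $|R_B|=S_B$. For each $B\in\mathsf{sub}(A)$ we build a block that derives $R_B\vdash B$ from the corresponding sequents for the components of $B$. Lemma~\ref{lem:ka} supplies the first premise of every cut below.
\begin{itemize}
\item If $B$ is $p$, $1$ or $0$, then $R_B\vdash B$ is an instance of Lemma~\ref{lem:ka}. If $B=\top$, it is an axiom.
\item If $B=C\otimes D$, cut with $R_B\vdash R_C\otimes R_D$ and apply the left and right rules for $\otimes$. This leaves $R_C\vdash C$ and $R_D\vdash D$.
\item If $B=C\oplus D$, do the same with $R_B\vdash R_C\oplus R_D$.
\item If $B=C\with D$, apply the right rule. Then cut with $R_B\vdash R_C$ in one premise and with $R_B\vdash R_D$ in the other.
\item If $B=p\multimap C$, apply the right rule and cut with $R_B,p\vdash R_C$.
\item If $B$ is a fixed point with unfolding $C$, unfold it and cut with $R_B\vdash R_C$.
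\end{itemize}
Linking these finitely many blocks gives a circular derivation. An infinite branch that enters a proof from Lemma~\ref{lem:ka} is valid. Any other infinite branch passes through infinitely many blocks and follows the succedent throughout. It must unfold fixed points infinitely often, so it is a right $\nu$-trace. A final cut with $w\vdash R_A$ gives (2).

For (1), let $B$ range over the possibly open subformulas of $A$. Let $\hat B\in\mathsf{sub}(A)$ be obtained by replacing the free variables of $B$ by the closed fixed points they stand for. Let $B^R$ be obtained by replacing each free variable $X$ by $R_{\hat X}$. We construct a finitary proof of $R_{\hat B}\vdash B^R$ by induction on $B$. For a variable this is an identity. For $B=\nu X.C$, we have $\hat X=\hat B$. Lemma~\ref{lem:ka} and the induction hypothesis give $R_{\hat X}\vdash R_{\hat C}$ and $R_{\hat C}\vdash C^R$, so a cut and Park's rule conclude. The remaining cases use the blocks above. Taking $B=A$ and cutting with $w\vdash R_A$ gives (1).
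\end{proof}

A more liberal compositional guard condition may accept more programs, but by Theorem~\ref{thm:safety} it inhabits no new safety type. Nor is anything gained on these sequents from lemmas with higher types or alternating fixed points.

Consider now a deterministic machine with $k$ counters. Put $Z_i=\nu X.\,1\oplus\bigoplus_{j\ne i}(p_j\otimes X)$, and define a safety type $T_q$ for each state $q$ by the equations
\[
\begin{array}{ll}
T_q=_\nu p_i\multimap T_r & \text{if $q$ increments counter $i$ and goes to $r$,}\\
T_q=_\nu (Z_i\with T_r)\oplus(p_i\otimes T_s) & \text{if $q$ goes to $r$ when counter $i$ is zero,}\\
 & \text{and otherwise decrements it and goes to $s$,}\\
T_q=_\nu 0 & \text{if $q$ halts.}
\end{array}
\]

\begin{corollary}\label{cor:machines}
The sequent $w\vdash T_q$ has a circular proof, or equivalently a finitary proof, if and only if $(q,w)$ lies in a Presburger-definable set of configurations that is closed under the steps of the machine and contains no halting configuration.
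\end{corollary}
\begin{proof}
In any annotation, $v\in S_{Z_i}$ implies $v_i=0$, by induction on the sum of the entries of $v$. Hence $\{(r,v)\mid v\in S_{T_r}\}$ is closed under steps and contains no halting configuration.

Conversely, given such a set $J$, put $S_{T_r}=\{v\mid(r,v)\in J\}$ and $S_{Z_i}=\{v\mid v_i=0\}$. Give the remaining types, which are not fixed points, the largest sets that Definition~\ref{def:ann} allows. The closure properties of $J$ make this a semilinear annotation. In both directions Theorem~\ref{thm:safety} now applies.
\end{proof}

\section{Provably total functions}\label{sec:total}

Theorem~\ref{thm:main} also constrains sequents with arbitrary fixed points. Any closed formula $B$ defines the relation
\[
\mathsf{rel}(B)=\{(n,m)\mid a^n,b^m\vdash B\text{ has a circular proof}\}.
\]
The graph of every computable function arises in this way. To see this, apply Corollary~\ref{cor:machines} to a machine that decides the graph, halts when it rejects, and repeats one configuration forever when it accepts.

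Put $E_B=\mu X.\,B\oplus(b\multimap X)$. A provider of $E_B$ asks for finitely many tokens $b$ and then provides $B$. So the sequent $a^*\vdash E_B$ expresses that $\mathsf{rel}(B)$ is total. Whenever the relation is total, unfolding $a^*$ forever gives an infinitary proof of this sequent.

\begin{theorem}\label{thm:total}
If $a^*\vdash E_B$ has a circular or finitary proof, then $\mathsf{rel}(B)$ contains the graph of a Presburger-definable function $f:\N\to\N$. In particular $f(n)=O(n)$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} to a circular proof of $a^*\vdash E_B$, together with finite proofs of $\vdash a^*$ and $a,a^*\vdash a^*$. The resulting set $\mathcal C$ is closed under cut, so it contains $a^n\vdash E_B$ for every $n$. The set
\[
F=\{(n,m)\mid(a^n,b^m\vdash B)\in\mathcal C\}
\]
is semilinear by part (1) of that theorem, and is contained in $\mathsf{rel}(B)$ by part (2).

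By part (3), $a^n\vdash E_B$ has a cut-free proof inside $\mathcal C$. Above a sequent $a^n,b^m\vdash E_B$, this proof must unfold $E_B$ and proceed either to $a^n,b^m\vdash B$ or to $a^n,b^{m+1}\vdash E_B$. It cannot take the second option forever, since that branch unfolds only a least fixed point and has no valid thread. So for every $n$ there is an $m$ with $(n,m)\in F$. Let $f(n)$ be the least one. This function is Presburger-definable, and such functions are linearly bounded.
\end{proof}

Thus there is no formula $B$ that defines squaring and whose totality \mumall{} proves. This is consistent with the computational strength found in \cite{CD23}. A proof can compute a very large number without its type saying which number it is.

\section{Failure of conservativity}\label{sec:cons}

Following \cite{BM07}, we encode fixed points in second order propositional linear logic with exponentials, $\mathit{LL2}$, by
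\[
\mu X.A\;\mapsto\;\forall X.\,{!}(A\multimap X)\multimap X,\qquad\qquad
\nu X.A\;\mapsto\;\exists X.\,X\otimes{!}(X\multimap A).
\]
This encoding preserves finitary provability. We show that it does not reflect it.

\begin{theorem}\label{thm:cons}
The sequent $a\vdash\Up$ of Section~\ref{sec:example} has the following properties.
\begin{enumerate}
\item In propositional \mumall{} it has no finitary proof, no circular proof, and no derivation in any compositional guard condition.
\item Its encoding is provable in $\mathit{LL2}$, even intuitionistically.
\item It has a valid circular proof in \fimall.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), by Theorem~\ref{thm:safety} it suffices to show that no annotation with $(1,0)\in S_{\Up}$ is semilinear. Here $(n,m)$ stands for $a^n,b^m$, and words are identified with their vectors. Fix such an annotation.

Let $M=\Move_{u,v}(Z)$ be one of the types in $\mathsf{sub}(\Up)$. If $w\in S_M$, then $w\in S_Z$ or $w-u+v\in S_M$. The letter of $u$ does not occur in $v$, so the second case cannot repeat forever. Hence
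\[
w\in S_M\quad\text{implies}\quad w+j(v-u)\in S_Z\ \text{ for some } j\ge0. \tag{$*$}
\]
Taking $Z=1$ gives $S_{\Only_a}\subseteq\N\times\{0\}$ and $S_{\Only_b}\subseteq\{0\}\times\N$.

Suppose $(n,0)\in S_{\Dbl(\Up)}$. By $(*)$, some $(n-j,j)$ lies both in $S_{\Only_b}$ and in the set of the inner $\Move$. The former forces $j=n$. Applying $(*)$ again, some $(2i,n-i)$ lies in $S_{\Only_a}\cap S_{\Up}$, which forces $i=n$. So $(2n,0)\in S_{\Up}$.

Suppose $(n,0)\in S_{\Hlf(\Down)}$. In the same way, some $(n-2j,j)$ lies in $S_{\Only_b}$ and in the set of the inner $\Move$, so $n=2j$. Then some $(i,j-i)$ lies in $S_{\Only_a}\cap S_{\Down}$, so $(n/2,0)\in S_{\Down}$. Since $S_{\Down}\subseteq\{(1,0)\}\cup S_{\Hlf(\Down)}$, induction on $n\ge1$ shows that $(n,0)\in S_{\Down}$ only if $n$ is a power of two.

Now let $U=\{n\ge1\mid(n,0)\in S_{\Up}\}$. We have $1\in U$ and $S_{\Up}\subseteq S_{\Down}\cap S_{\Dbl(\Up)}$. So $U$ is closed under doubling and contains only powers of two. It is therefore the set of all powers of two, which is not semilinear.

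For (2) and (3) we use coinduction with an invariant that holds of exactly the right numbers of tokens. With second order quantifiers, the invariant speaks of two formulas $x$ and $y$ that can be exchanged for each other as $a$ and $b$ can. A doubling replaces them by $x\otimes x$ and $y\otimes y$. With first order quantifiers, these formulas are given by predicates that denote $a^{2^n}$ and $b^{2^n}$. The complete derivations are in Appendix~\ref{app}.
\end{proof}

\section{Conclusion}

We have shown that a propositional circular proof, whatever its cut formulas, generates a Presburger invariant. For safety types such invariants characterize provability. They also mark the limit of every guard condition that ensures progress and is stable under subprocesses and composition. To inhabit more of these types one has to give up one of those closure properties or add quantifiers. In particular, the first order structure of the metalogic of \cite{DP20} contributes new theorems even in the propositional language.

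The converse direction has been proved here only for safety types. We do not know whether a semilinear invariant suffices for every one-sided sequent without least fixed points. Once least fixed points are present, an invariant alone cannot suffice, and it remains to describe the termination arguments that circular proofs can add to it.

\appendix
\section{Appendix}\label{app}

We prove parts (2) and (3) of Theorem~\ref{thm:cons}.

\subsection{Exchange laws}

This subsection uses only intuitionistic linear logic and folding, $A[\nu X.A/X]\vdash\nu X.A$. It therefore applies to both target systems. For formulas $x,y,Z$, and with $M=\Move_{u,v}(Z)$, put
\[
L_{u,v}(x,y;Z)\;=\;\big(x\otimes(y\multimap M)\big)\multimap M .
\]
This says that a provider of $M$ can exchange $x$ for $y$. A word used as a formula is the tensor of its letters, and $\epsilon$ is $1$.

\begin{lemma}\label{lem:laws}
The following sequents are derivable.
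\begin{enumerate}
\item[(a)] $\vdash L_{u,v}(u,v;Z)$.
\item[(b)] $L_{u,v}(x,y;Z),\,L_{u,v}(x',y';Z)\vdash L_{u,v}(x\otimes x',y\otimes y';Z)$.
\item[(c)] $L_{u,v}(x,y;Z),\,x,\,y\multimap Z\vdash\Move_{u,v}(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Folding gives $u\otimes(v\multimap M)\vdash M$ and $Z\vdash M$. These yield (a) and (c), respectively.

For (b), assume $x$, $x'$ and $(y\otimes y')\multimap M$. By the first hypothesis and $x$, it suffices to derive $M$ from $y$ and the remaining assumptions. From $y$ and $(y\otimes y')\multimap M$ we get $y'\multimap M$. The second hypothesis and $x'$ then give $M$.
\end{proof}

The \emph{laws} of a pair $(x,y)$ are the following formulas, for arbitrary $Z$:
\[
\begin{array}{lll}
L_{a,\epsilon}(x,1;Z), & L_{a,b}(x,y;Z), & L_{aa,b}(x\otimes x,y;Z),\\
L_{b,\epsilon}(y,1;Z), & L_{b,a}(y,x;Z), & L_{b,aa}(y,x\otimes x;Z).
\end{array}
\]
By (a), the laws of $(a,b)$ are provable. By (b), two copies of a law of $(x,y)$ entail the corresponding law of $(x\otimes x,y\otimes y)$. A formula $K$ \emph{certifies} $(x,y)$ if $K\vdash1$, $K\vdash K\otimes K$, and $K$ entails each law of $(x,y)$.

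\begin{lemma}\label{lem:dh}
Suppose that $K$ certifies $(x,y)$ and that $\Theta\vdash1$.
\begin{enumerate}
\item[(D)] If $K,\Theta,x\otimes x\vdash Z$, then $K,\Theta,x\vdash\Dbl(Z)$.
\item[(H)] If $K,\Theta,x\vdash Z$, then $K,\Theta,x\otimes x\vdash\Hlf(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $C\Rightarrow D$ for $K,\Theta,C\vdash D$. Whenever $K\vdash L_{u,v}(x',y';Z')$, copying $K$ and using (c) lets us pass from $y'\Rightarrow Z'$ to $x'\Rightarrow\Move_{u,v}(Z')$.

We have $1\Rightarrow1$, so the laws with $v=\epsilon$ give $x\Rightarrow\Only_a$ and $y\Rightarrow\Only_b$. Together with (b) they also give $x\otimes x\Rightarrow\Only_a$. For (D) we then derive, in order,
\[
x\otimes x\Rightarrow\Only_a\with Z,\qquad
y\Rightarrow\Only_b\with\Move_{b,aa}(\Only_a\with Z),\qquad
x\Rightarrow\Dbl(Z).
\]
For (H) we derive
\[
x\Rightarrow\Only_a\with Z,\qquad
y\Rightarrow\Only_b\with\Move_{b,a}(\Only_a\with Z),\qquad
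x\otimes x\Rightarrow\Hlf(Z).\qedhere
\]
\end{proof}

\subsection{The second order derivation}

Here all fixed points stand for their encodings. For these, Park's rule and folding are derivable in the usual way. Let $x,y$ be propositional variables, and let $L_1,\dots,L_6$ be the six laws of $(x,y)$ with a variable $Z$. Put
\begin{align*}
K(x,y)&={!}\,\forall Z.\,(L_1\with\cdots\with L_6),\\
\Theta(x)&={!}(x\multimap\Down),\\
I&=\exists x.\,\exists y.\;K(x,y)\otimes\Theta(x)\otimes x .
\end{align*}
The formula $K(x,y)$ certifies $(x,y)$. Lemma~\ref{lem:laws} and promotion give $\vdash K(a,b)$ and $K(x,y)\vdash K(x\otimes x,y\otimes y)$. Folding gives $\vdash\Theta(a)$, so $a\vdash I$.

Clearly $K(x,y),\Theta(x),x\vdash\Down$, and hence $I\vdash\Down$. Applying (H) to the same sequent and folding gives $K(x,y),\Theta(x),x\otimes x\vdash\Down$. By promotion,
\[
K(x,y),\Theta(x)\vdash\Theta(x\otimes x).
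\]
Using the witnesses $x\otimes x$ and $y\otimes y$, we get $K(x,y),\Theta(x),x\otimes x\vdash I$. By (D), it follows that $I\vdash\Dbl(I)$.

Thus $I\vdash\Down\with\Dbl(I)$. Park's rule gives $I\vdash\Up$, and a cut gives $a\vdash\Up$. This proves Theorem~\ref{thm:cons}(2).

\subsection{The first order derivation}

We use the term constructors $\mathsf z$ and $\mathsf s$, and the following least fixed points, where $c\in\{a,b\}$:
\begin{align*}
N(n)&=_\mu(n=\mathsf z)\;\oplus\;\exists m.\,(n=\mathsf s\,m)\otimes N(m)\otimes N(m),\\
P_c(n)&=_\mu\big((n=\mathsf z)\otimes c\big)\;\oplus\;\exists m.\,(n=\mathsf s\,m)\otimes P_c(m)\otimes P_c(m).
\end{align*}
The signature also has a greatest fixed point equation for $\Up$, for $\Down$, and for each of the finitely many instances of $\Move$ used below. Every defined predicate occurs covariantly in these equations.

The left rule for equality in \fimall{} unifies the two terms, and closes the branch if they clash. So there are finite derivations showing that $P_c(\mathsf z)$ is equivalent to $c$, and that $P_c(\mathsf s\,n)$ is equivalent to $P_c(n)\otimes P_c(n)$. Write $x_n=P_a(n)$ and $y_n=P_b(n)$.

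The following induction rule is derivable:
\[
\frac{\vdash C(\mathsf z)\qquad C(m),C(m)\vdash C(\mathsf s\,m)}{N(n)\vdash C(n)} .
\]
To derive it, unfold $N(n)$ and eliminate the equations. The successor case is $N(m),N(m)\vdash C(\mathsf s\,m)$. It follows from the second premise by two cuts with $N(m)\vdash C(m)$, each closed by a substitution and a back edge. Every branch that takes these edges forever is a left $\mu$-trace on $N$. We apply the rule in four ways.
\begin{enumerate}
\item With $C(n)=1$ we get $N(n)\vdash1$.
\item With $C(n)=N(n)\otimes N(n)$ we get $N(n)\vdash N(n)\otimes N(n)$. In the step, four copies of $N(m)$ fold into two copies of $N(\mathsf s\,m)$. It follows that $N(n)\vdash N(\mathsf s\,n)$.
\item With $C(n)$ a law of $(x_n,y_n)$, the premises follow from Lemma~\ref{lem:laws}(a) and (b). Hence $N(n)$ certifies $(x_n,y_n)$.
\item Let $\Theta_n=1\with(x_n\multimap\Down)$ and $C(n)=N(n)\otimes\Theta_n$. The base case follows from $a\vdash\Down$. For the step, apply (H) to $N(m),\Theta_m,x_m\vdash\Down$ and fold. Since $N(m)$ and $\Theta_m$ can also be discarded, this gives $N(m),\Theta_m\vdash\Theta_{\mathsf s m}$. The other copy of $C(m)$ gives $N(\mathsf s\,m)$. We conclude that $N(n),x_n\vdash\Down$.
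\end{enumerate}

Put $I=\exists n.\,N(n)\otimes x_n$. Then $a\vdash I$ and $I\vdash\Down$. The witness $\mathsf s\,n$ gives $N(n),x_n\otimes x_n\vdash I$, so (D) with $\Theta=1$ gives $I\vdash\Dbl(I)$. We thus have a valid circular proof of $I\vdash\Down\with\Dbl(I)$.

To prove $I\vdash\Up$, unfold $\Up$ and cut with this proof. What remains is
\[
\Down\with\Dbl(I)\vdash\Down\with\Dbl(\Up).
\]
Decompose the two sides in parallel, closing identical pairs of formulas by the identity rule. Each of the two $\Move$ types that make up $\Dbl$ is unfolded once on both sides, and its recurrence is closed by a back edge. The only other open premise is $I\vdash\Up$, which is also closed by a back edge.

An infinite branch of this derivation either enters the valid proof of $I\vdash\Down\with\Dbl(I)$, or follows the succedent through infinitely many unfoldings of greatest fixed points. In the second case it is a right $\nu$-trace. So the derivation is valid, and a cut with $a\vdash I$ proves Theorem~\ref{thm:cons}(3).

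\end{document}
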